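\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Def}{Definition}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\newtheorem{Fact}[Def]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}

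\title[Values of $F_D$]{Values of Lauricella's $F_D$ at algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider Lauricella's function $F_D$ in $m\geq 2$ variables with
  rational parameters. Under an explicit numerical condition, we prove that
  $1$, $F_D$ and the first partial derivatives of $F_D$ are linearly
  independent over $\Qb$ at every algebraic point outside a hypersurface.
  At such a point, all linear relations among the values of contiguous
  functions come from the contiguity relations.
  The condition is necessary and sufficient for Appell's $F_1$ with
  non-integral exponents that are not all half-integers. For each $m$, it holds
  for all but finitely many parameters of ball type.
  For every parameter of ball type, we also prove that the exceptional set of
  $F_D$ can be Zariski dense only if the monodromy group is arithmetic.
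  This was previously known under a conjecture of Pink.
\end{abstract}

\maketitle

\section{Introduction}
Let $x=(x_1,\ldots,x_m)$ and $b=(b_1,\ldots,b_m)$, and write
$(a,n)=a(a+1)\cdots(a+n-1)$. For $c\notin\Z_{\leq 0}$, Lauricella's function
$$
F_D(a,b,c;x)=\sum_{n_1,\ldots,n_m\geq 0}
\frac{(a,n_1+\cdots+n_m)}{(c,n_1+\cdots+n_m)}
\prod_{i=1}^m \frac{(b_i,n_i)}{n_i!}x_i^{n_i}
$$
is holomorphic on the unit polydisc. It is continued analytically by
the Euler integral
\begin{align}
  \label{integral}
  \be\, F_D(a,b,c;x)=\int_1^{\infty}
  t^{\sum_i b_i-c}(t-1)^{c-a-1}\prod_{i=1}^m (t-x_i)^{-b_i}dt,
  \quad \be:=\frac{\Gamma(a)\Gamma(c-a)}{\Gamma(c)}.
\end{align}
The functions obtained by shifting the parameters by integers are called
contiguous. The contiguity relations express each of them through $F_D$ and its
$m$ first derivatives, and Goto \cite{Go} computed the coefficients from
intersection numbers of twisted cocycles. We ask whether the
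\emph{values} of the contiguous functions at an algebraic point satisfy
any further linear relation over $\Qb$. A special case is Siegel's problem of
describing the exceptional set, which consists of the algebraic points where the
function takes a nonzero algebraic value.

For $m=1$, this problem has a long history. In 1988, Wolfart \cite{Wo}
related the exceptional set to complex multiplication and to the arithmeticity
of the monodromy group. Cohen and W\"ustholz \cite{CW} reduced its finiteness
in the non-arithmetic case to an instance of the Andr\'e--Oort conjecture,
which Edixhoven and Yafaev \cite{EY} proved in 2003.
For $m\geq 2$, the abelian variety attached to an exceptional point is only known
to have a \emph{factor} with complex multiplication, and the Andr\'e--Oort
conjecture no longer suffices. Desrousseaux \cite{Des} studied Appell's case $m=2$.
In 2008, Desrousseaux, Tretkoff and Tretkoff \cite{DTT} obtained the expected
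criterion for Zariski density under a conjecture of Pink.
Positive-dimensional unlikely intersections are now well understood
\cite{DR}, \cite{BKU}, but isolated points require lower bounds for Galois orbits.
For curves of abelian surfaces, the finiteness of the points with a CM factor was
proved by Daw and Orr \cite{DO} under a boundary hypothesis, and recently
in \cite{OA} without it. Linear independence of values of $F_D$ has been obtained
by Pad\'e approximation for special parameters and points; see Kawashima \cite{Kaw}.

We attach two elementary invariants $s\geq\ell\geq 0$ to rational parameters.
Our main result (Theorem \ref{main}) states that, if $s>m$ and $2\ell>m$, then
$$
1,\quad F_D(x),\quad \frac{\partial F_D}{\partial x_1}(x),\quad\ldots,\quad
\frac{\partial F_D}{\partial x_m}(x)
$$
are linearly independent over $\Qb$ at all algebraic points outside one
hypersurface. No restriction is imposed on the degree or the height of the point.
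The conclusion fails if $s\leq m$, and for $m=2$ these two cases are complementary.
We also prove the criterion of \cite{DTT} unconditionally
(Theorem \ref{exceptional}).

By W\"ustholz's theorem, a linear relation splits an abelian variety associated
with (\ref{integral}). The factors need not have complex multiplication.
Under our hypothesis, however, many eigenspaces of their cohomology are of pure
Hodge type. We show that such an eigenspace has small Arakelov degree, while the
positivity of Hodge bundles bounds the sum of these degrees from below by the height
of $x$. This gives large Galois orbits, and we conclude by the strategy of Pila and
Zannier \cite{PZ} in the form of Habegger and Pila \cite{HP}.
The use of Arakelov degrees of abelian subvarieties goes back to Bost \cite{Bost}.
The passage from functional transcendence to a height inequality through a
big line bundle is modelled on \cite{Ha} and \cite{DGH}.

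Section \ref{sec-abelian} recalls the abelian varieties behind (\ref{integral}).
In Section \ref{sec-relations}, we state the main theorem and reduce it to
Proposition \ref{key}. Sections \ref{sec-period} and \ref{sec-height} supply the
geometric and the arithmetic tools, and Section \ref{sec-proof} proves the
proposition. Section \ref{sec-application} treats the exceptional set.

\section{Twisted cohomology group and abelian varieties}
\label{sec-abelian}
We collect the facts that we need from \cite{DM}, \cite{Go} and \cite{HW}.
We regard $\Qb$ as a subfield of $\C$. Put $x_0:=0$, $x_{m+1}:=1$ and
$$
\al_0:=-c+\sum_{i=1}^m b_i,\quad \al_i:=-b_i\ (1\leq i\leq m),\quad
\al_{m+1}:=c-a,\quad \al_{m+2}:=a .
$$
Throughout, we assume
\begin{align}
  \label{generic}
  m\geq 2,\qquad \al_i\in\Q-\Z\quad (0\leq i\leq m+2),\qquad N\geq 3,
\end{align}
where $N$ is the least common denominator of the $\al_i$.
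Let $\zeta:=e^{2\pi\sqrt{-1}/N}$, $K:=\Q(\zeta)$ and $I:=(\Z/N\Z)^{\times}$.
With $\{\cdot\}$ denoting the fractional part, we define
\begin{gather*}
  p_k:=-1+\sum_{i=0}^{m+2}\{-k\al_i\},\qquad q_k:=p_{-k}=m+1-p_k\qquad (k\in I),\\
  s:=\frac12\sum_{k\in I}\min(p_k,q_k),\qquad
  \ell:=\#\{k\in I\mid q_k=1\}.
\end{gather*}
We have $\ell\leq s$, with equality if $m=2$.

Let $X$ be the variety of those $x$ for which $x_0,\ldots,x_{m+1}$ are distinct.
The function $u=\prod_{i=0}^{m+1}(t-x_i)^{\al_i}$ defines a cyclic cover of
$\PP^1$ of degree $N$, on which $\zeta$ acts by $u\mapsto\zeta u$.
Let $A_x$ be the largest abelian subvariety of its Jacobian on which this
automorphism satisfies the $N$-th cyclotomic equation.
The $A_x$ form an abelian scheme over $X$, defined over $K$, with an action of
$\Z[\zeta]$ and a polarization preserved by $\zeta$.

We put $V_x:=H^1(A_x,\Q)$. For a $K$-vector space $U$, we denote by $U_k$ the
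$\zeta^k$-eigenspace of $U\otimes_{\Q}\C$. We put $E_{x,k}:=V_{x,k}\cap H^{1,0}$,
and omit $x$ when we mean the local system or the bundle.
A \emph{substructure} is a rational Hodge substructure stable under $K$.
Its orthogonal complement is again a substructure.
A substructure $U$ with $\dim_K U=1$ is determined up to isomorphism by its
\emph{type} $\{k\mid U_k\subset H^{1,0}\}$, which is a set of representatives of
$I/\{\pm1\}$.

We put
\begin{gather*}
F_0:=F_D,\qquad F_i:=\frac{x_i-1}{\al_i}\frac{\partial F_D}{\partial x_i},\\
\vph_0:=\frac{dt}{t-1},\qquad \vph_i:=\frac{(1-x_i)dt}{(t-x_i)(t-1)}
\qquad (1\leq i\leq m).
\end{gather*}
A \emph{branch} is a simultaneous continuation of the $F_i$ along a path in $X(\C)$.

\begin{Fact}[{\cite[\S2]{DM}, \cite[\S\S2--3]{Go}}]
  \label{basic}
  \begin{enumerate}[(1)]
  \item We have $\dim_K V_x=m+1$. The space $E_{x,k}$ consists of the forms
    $$
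    f(t)\prod_{i=0}^{m+1}(t-x_i)^{-\{-k\al_i\}}dt,\qquad f\in\C[t],\quad \deg f<p_k .
    $$
    The polarization induces a flat Hermitian form of signature $(p_k,q_k)$ on
    $V_k$, which is positive on $E_k$.
  \item Multiplication by $u$ identifies the twisted cohomology group of
    (\ref{integral}) with $V_{x,1}$. The classes $u\vph_0,\ldots,u\vph_m$ form a
    basis, and they lie in $H^1_{\rm dR}(A_x/\Qb)$ if $x\in X(\Qb)$.
    For each branch, there is a flat nonzero $\ga\in H_1(A_x,\Q)$ such that
    $\int_{\ga}u\vph_i=\be F_i(x)$ for all $i$.
  \end{enumerate}
\end{Fact}

The constant $\be$ is itself a period $\int_{\ga_*}\eta_*$ of a semi-abelian
variety $A_*$ over $\Qb$. If $c\in\Z$, then $\be\in\Qb^{\times}\pi$, and we take
$A_*=\Gm$. If $c\notin\Z$, we apply the above construction, with the same $N$, to
the three exponents $-c$, $c-a$, $a$; the cover may be disconnected.
Then $\dim_K H^1(A_*,\Q)=1$, the class $\eta_*$ spans $H^1(A_*,\Q)_1$,
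and $k$ belongs to the type of $H^1(A_*,\Q)$ if and only if
\begin{align}
  \label{type}
  p_k^*:=-1+\{kc\}+\{k(a-c)\}+\{-ka\}
\end{align}
equals $1$. Since $\al_0+\cdots+\al_m=-c$, we have $p_k^*\leq p_k$.

\begin{Fact}[W\"ustholz; see {\cite[Theorem 9.7]{HW}}]
  \label{wustholz}
  Let $J$ be a semi-abelian variety over $\Qb$. If $\ga\in H_1(J,\Q)$ and
  $\eta\in H^1_{\rm dR}(J/\Qb)$ satisfy $\int_\ga\eta=0$, then there is a
  semi-abelian subvariety $J'$ such that $\ga\in H_1(J',\Q)$ and
  $\eta$ vanishes on $H_1(J',\Q)$.
\end{Fact}

\section{Linear relations among values}
\label{sec-relations}
We first translate linear relations into splittings of $V_x$.
This step is classical; cf.\ \cite{Wo}, \cite{DTT}.

\begin{Lem}
  \label{relation}
  Fix $x\in X(\Qb)$ and a branch. Let $\la_0,\ldots,\la_m\in\Qb$ be not all zero,
  and put $\eta:=\sum_i\la_iu\vph_i$.
  \begin{enumerate}[(1)]
  \item If $\sum_i\la_iF_i(x)=0$, then $V_x$ has a substructure other than
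    $0$ and $V_x$.
  \item If $\sum_i\la_iF_i(x)=1$, then $c\notin\Z$, and $V_x$ has a substructure
    isomorphic to $H^1(A_*,\Q)$. If moreover $\eta$ is holomorphic, then $p_1^*=1$.
  \end{enumerate}
\end{Lem}
\begin{proof}
  (1) Apply Fact \ref{wustholz} to $A_x$, $\ga$ and $\eta$.
  Since $\eta\neq0$ is an eigenvector for $K$, it vanishes on the $K$-span of
  $H_1(J',\Q)$. This span contains $\ga\neq 0$, so its annihilator
  is the required substructure.

  (2) Apply Fact \ref{wustholz} to $A_x\times A_*$, $(\ga,\ga_*)$ and
  $(\eta,-\eta_*)$. If $A_*=\Gm$, then $J'$ surjects onto $\Gm$ and hence contains
  $\{0\}\times\Gm$, which contradicts $\eta_*\neq 0$. Thus $c\notin\Z$.
  The $K$-span of $H_1(J',\Q)$ is killed by $(\eta,-\eta_*)$. It surjects onto the
  $K$-line $H_1(A_*,\Q)$, and by semisimplicity this surjection has a $K$-linear
  Hodge section. The first component of the section, dualized, is a
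  $K$-linear Hodge morphism $V_x\to H^1(A_*,\Q)$ that sends $\eta$ to $\eta_*$.
  Both remaining claims follow.
\end{proof}

\begin{Th}[Linear independence]
  \label{main}
  Assume (\ref{generic}).
  \begin{enumerate}[(1)]
  \item If $s>m$, there is a nonzero $R\in\Q[x_1,\ldots,x_m]$ such that
    $$
    1\notin\Qb F_0(x)+\cdots+\Qb F_m(x)
    $$
    for every $x\in X(\Qb)$ with $R(x)\neq0$ and every branch.
  \item If $s>m$ and $2\ell>m$, then $R$ can be chosen so that
    $1,F_0(x),\ldots,F_m(x)$ are linearly independent over $\Qb$
    for every such $x$ and every branch.
  \item If $s\leq m$, then for every branch, the algebraic points at which
    $F_0(x),\ldots,F_m(x)$ are linearly dependent over $\Qb$ are dense in its domain.
  \end{enumerate}
  In particular, for $m=2$ the conclusion of (2) holds if and only if $s>2$.
\end{Th}

By \cite[\S3]{Go}, each contiguous function $G$ satisfies a contiguity relation
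$G=\sum_ir_{G,i}F_i$, where the $r_{G,i}\in\Q(x)$ are regular on $X$.
Substitution gives the following.

\begin{Cor}
  In case (1), the value of every contiguous function at $x$ is zero or
  transcendental. In case (2), a finite relation $\sum_G\la_GG(x)=\la$ with
  algebraic coefficients holds only if $\la=0$ and $\sum_G\la_Gr_{G,i}(x)=0$
  for all $i$, that is, only if it is a linear combination of contiguity relations
  evaluated at $x$.
\end{Cor}

For $x\in X(\Qb)$ and $k\in I$, let $U(x,k)$ be the sum of all substructures
$U\subset V_x$ with $U_k\subset H^{1,0}$. It is the largest substructure with this
property. The heart of the paper is the next statement.

\begin{Prop}
  \label{key}
  Let $\Psi\subset I$ satisfy $\Psi\cap(-\Psi)=\emptyset$, and let $d_k$
  $(k\in\Psi)$ be positive integers such that
  $$
  \sum_{k\in\Psi}d_kq_k>m .
  $$
  Then the set of $x\in X(\Qb)$ with $\dim_KU(x,k)\geq d_k$ for all $k\in\Psi$
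  is not Zariski dense in $X$.
\end{Prop}
Its proof occupies Sections \ref{sec-period}--\ref{sec-proof}.
Theorem \ref{main} (3) is proved in Section \ref{sec-period}.

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
  If $V_x$ has a one-dimensional substructure of type $\Phi$, then
  $U(x,k)\neq0$ for $k\in\Phi$, and $\sum_{k\in\Phi}q_k\geq s>m$.
  There are finitely many types, so by Proposition \ref{key} these points lie
  on a hypersurface. We may take it to be defined over $\Q$.
  Lemma \ref{relation} (2) now gives (1).

  Suppose that $V_x=U\oplus U'$ with substructures of $K$-dimension at least $2$.
  Put $\Psi:=\{k\mid q_k=1\}$, which is disjoint from $-\Psi$ because $m\geq2$.
  For $k\in\Psi$, the line $V_{x,k}\cap H^{0,1}$ lies in one of $U_k$ and $U'_k$,
  and the other is contained in $H^{1,0}$. Hence $\dim_KU(x,k)\geq2$.
  If $2\ell>m$, these points also lie on a hypersurface.
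  Outside the two hypersurfaces, $V_x$ has no substructure other than $0$ and $V_x$,
  and Lemma \ref{relation} gives (2).
\end{proof}

\begin{Rem}
  The proof does not determine $R$ effectively. When $m\geq3$, $s>m$ and
  $2\ell\leq m$, we do not know whether the conclusion of (2) holds.
\end{Rem}

The hypothesis of (2) holds if $\ell>m$. This is the usual case, in the
following sense.

\begin{Prop}
  \label{most}
  Fix $m$. The exponents with $\ell\leq m$ satisfy one of finitely many nontrivial
  relations $\sum_{i=0}^{m+1}n_i\al_i\in\Z$ with $n_i\in\Z$.
  Modulo $\Z^{m+3}$, only finitely many exponents have $1\leq\ell\leq m$.
\end{Prop}
\begin{proof}
  We regard $\al=(\al_0,\ldots,\al_{m+1})$ as a torsion point of the compact torus
  $(\R/\Z)^{m+2}\subset\Gm^{m+2}(\C)$. Then $\ell$ is the number of its
  Galois conjugates $k\al$ in the nonempty open set
  $$
  \Omega:=\Bigl\{\al\Bigm|\al_0,\ldots,\al_{m+2}\notin\Z,\
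  \sum_{i=0}^{m+2}\{\al_i\}=2\Bigr\}.
  $$
  Take any set of torsion points with $\ell\leq m$. By \cite{La}, each component of
  its Zariski closure is a translate of a subtorus by a torsion point $\xi$.
  If the component has positive dimension, choose a generic sequence in it from our
  set. The Galois orbits over $\Q(\xi)$ grow in size and become equidistributed in
  the compact part of the component \cite{Bi}. As $\ell$ is bounded, the component
  does not meet $\Omega$.

  Applied to all points with $\ell\leq m$, this shows that their closure is a finite
  union of proper torsion cosets. Applied to those in $\Omega$, it shows that
  they are finite in number. Every point with $\ell\geq1$ has a conjugate in $\Omega$.
\end{proof}

\begin{Ex}
  Let $N>m+2$ be a prime, $a=(m+2)/N$, $b_i=1/N$ and $c=(m+1)/N$. Then
  $p_k=\lfloor(m+2)k/N\rfloor$ for $0<k<N$, so that $\ell>m$ if $N>(m+1)(m+2)$.
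  For $m=2$, the prime $N=11$ already gives $\ell=3$. Thus $1$, Appell's function
  $F_1(\frac4{11};\frac1{11},\frac1{11};\frac3{11};x_1,x_2)$
  and its two first derivatives are linearly independent over $\Qb$ at all algebraic
  points outside a plane curve.
\end{Ex}

\section{Monodromy and period map}
\label{sec-period}
In this section, we assume $s\geq1$. After a local flat trivialization of $V$,
the spaces $E_{x,k}$ define a period map from $X$ to
$$
\check D:=\prod_{k\in I/\{\pm1\}}\Gr(p_k,V_k).
$$
The choice of representatives is immaterial, because $E_{-k}$ is the annihilator
of $E_k$. The image lies in the Hermitian symmetric domain $D$ of positive
subspaces. Let $\mathbf G$ be the special unitary group of $V$, viewed as a group
over $\Q$. Its adjoint group is $\Q$-simple, and
$\mathbf G_{\C}=\prod_{k\in I/\{\pm1\}}{\rm SL}(V_k)$.

\begin{Fact}[\cite{DM}, \cite{MS}, \cite{Ve}]
  \label{braid}
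  When all of $x_0,\ldots,x_{m+1}$ move in $\C$, the pure braid group acts
  irreducibly on each $V_k$. Its action agrees with that of $\pi_1(X)$ up to powers
  of $\zeta$. A suitably oriented full twist around the points $x_i$ $(i\in J)$ has
  $\#J-1$ eigenvalues $\exp(2\pi\sqrt{-1}\,k\sum_{i\in J}\al_i)$, and its other
  eigenvalues are $1$. The twists $g$ with $\#J=2$ generate the group and are
  pseudo-reflections, that is, ${\rm rank}(g-1)=1$.
\end{Fact}

The next lemma follows by standard arguments, which we include in order to cover
all our parameters.

\begin{Lem}
  \label{monodromy}
  The connected algebraic monodromy group of $V$ is $\mathbf G$.
  If $p_kq_k\neq0$, then $x\mapsto E_{x,k}$ is an immersion.
\end{Lem}
\begin{proof}
  The connected monodromy group is semisimple, and it is normalized by the Hodge
  cocharacter \cite{An}. Let $H_k$ be its image in ${\rm SL}(V_k)$.
  A finite irreducible group preserves no indefinite Hermitian form, and the $V_k$
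  are Galois conjugate. Hence $s\geq1$ implies $H_k\neq1$ for all $k$.

  The braid group permutes the $H_k$-isotypic components of $V_k$ transitively.
  If there were several, a pseudo-reflection would move one of them. They would
  then be lines, and $H_k$ would be trivial. Thus $V_k=V'\otimes V''$, where $H_k$
  acts irreducibly on $V'$ and trivially on $V''$, and each braid acts as a tensor
  product. A pseudo-reflection is not a tensor product if both dimensions are at
  least $2$. Therefore $H_k$ is irreducible.

  By \cite[Theorem 1.4]{Ka}, $H_k={\rm SL}(V_k)$ unless $H_k$ is symplectic and
  all our pseudo-reflections have determinant $1$, or $H_k$ is orthogonal and all
  have determinant $-1$. The first case forces $N=2$. In the second,
  $\al_0\equiv\cdots\equiv\al_{m+1}\equiv\pm\frac14$ modulo $\Z$. Then $N=4$ and
  $0<\min(p_k,q_k)=\lfloor(m+2)/4\rfloor<(m+1)/2$. This is impossible, because a
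  cocharacter of orthogonal similitudes with exactly two weights has weight spaces
  of equal dimension.

  Suppose that the monodromy group is smaller than $\mathbf G$. By Goursat's lemma
  and the duality between $V_{k'}$ and $V_{-k'}$, there are $k\neq\pm k'$ such that
  $V_k\cong V_{k'}\otimes\chi$ for a character $\chi$ of the braid group.
  Since $m+1\geq3$, the character is trivial on the pseudo-reflections, so $\chi=1$.
  Comparing the traces of the twists with $\#J=2,3$, we get $(k-k')\al_i\in\Z$
  for all $i$. Hence $k=k'$, a contradiction.

  The cotangent space of $X$ consists of the quadratic differentials
  $f(t)dt^2/\prod_{i=0}^{m+1}(t-x_i)$ with $\deg f<m$.
  The codifferential of $x\mapsto E_{x,k}$ is the multiplication map from
  $E_{x,k}\otimes E_{x,-k}$ to this space. It is surjective by
  Fact \ref{basic} (1), since $p_k+q_k-2=m-1$.
\end{proof}

Let $S=\Gamma\backslash D$, where $\Gamma\subset\mathbf G(\Q)$ is a neat congruence
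subgroup. For an irreducible subvariety $Z\subset S$, let $\langle Z\rangle$ be the
smallest weakly special subvariety containing $Z$, and put
$\de(Z):=\dim\langle Z\rangle-\dim Z$. We call $Z$ \emph{weakly optimal} in
$Y\supset Z$ if $\de(Z')>\de(Z)$ for all irreducible $Z'$ with
$Z\subsetneq Z'\subset Y$.

\begin{Fact}
  \label{AS}
  \begin{enumerate}[(1)]
  \item {\rm(\cite[Theorem 1.1]{MPT})} Let $Z$ be the Zariski closure in $S$ of
    the image of an irreducible germ of a holomorphic curve in $D$. Then the Zariski
    closure of the germ in $\check D$ has dimension at least $\de(Z)+1$.
  \item {\rm(\cite{DR}; see also \cite[Theorem 1.4]{Gao})} For each subvariety
    $Y\subset S$, there are finitely many triples $(\mathbf Q,D_{\mathbf Q},\mathbf M)$,
    each consisting of a Shimura subdatum and a normal subgroup $\mathbf M$ of
    $\mathbf Q$, with the following property. If $Z$ is weakly optimal in $Y$, then
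    $\langle Z\rangle$ is the image of an $\mathbf M(\R)^+$-orbit in $D_{\mathbf Q}$
    for one of these triples.
  \end{enumerate}
\end{Fact}

\begin{Lem}
  \label{X0}
  There is a Zariski closed subset $X_0\subsetneq X$, defined over $\Q$, with the
  following property. If a branch of the period map sends a nonconstant germ of a
  holomorphic curve in $X$ into an algebraic subset $W\subset\check D$ of codimension
  at least $m$, then the germ lies in $X_0$.
\end{Lem}
\begin{proof}
  The period map induces a morphism over $\Qb$ from a finite \'etale cover of $X$
  to $S$. By Lemma \ref{monodromy}, it is quasi-finite, and the closure $Y$ of its
  image satisfies $\dim Y=m$ and $\langle Y\rangle=S$.
  Let $Z\subset Y$ be the closure of the image of the germ. By Fact \ref{AS} (1),
  $$
  \de(Z)\leq\dim W-1<\dim D-m .
  $$
  Choose an irreducible $Z'$ with $Z\subset Z'\subset Y$ that is maximal subject to
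  $\de(Z')\leq\de(Z)$. Then $Z'$ is weakly optimal, and
  $0<\dim\langle Z'\rangle<\dim D$. Take the triple given by Fact \ref{AS} (2).
  If $D_{\mathbf Q}=D$, the orbits of $\mathbf M(\R)^+$ are points or $D$, by
  $\Q$-simplicity. Hence $D_{\mathbf Q}\neq D$. Thus $Z$ lies in one of finitely many
  proper special subvarieties. They are defined over $\Qb$, and none contains $Y$.
  We take for $X_0$ the union of the corresponding subsets of $X$ and their Galois
  conjugates.
\end{proof}

The following use of Lemma \ref{X0} is a variant of the density arguments for
typical Hodge loci in \cite{KU}.

\begin{proof}[Proof of Theorem \ref{main} (3)]
  We work on an arbitrary small open ball $O\subset X(\C)$. Let $M\subset V$ be the
  annihilator of $K\ga$, so that $\dim_KM=m$. It suffices to find an algebraic
  $x\in O$ and a $K$-line $U\subset M$ that is a substructure at $x$.
  Indeed, $U_1$ is then spanned by an algebraic class $\sum_i\la_iu\vph_i$, whose
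  period on $\ga$ is zero. If $s=0$, every $K$-line is a substructure at every point.

  Let $1\leq s\leq m$. Choose representatives $\Phi$ of $I/\{\pm1\}$ with
  $p_k\geq q_k$; then $p_k\geq2$ and $\sum_{k\in\Phi}q_k=s$.
  As $V_k$ is irreducible, $E_{x,k}\not\subset M_k$ for general $x$.
  We shrink $O$ so that this holds on $O$ and $O\cap X_0=\emptyset$.
  Consider the manifold of tuples $(x,(L_k)_{k\in\Phi})$, where $x\in O$ and $L_k$ is
  a line in $E_{x,k}\cap M_k$, and its projection $\psi$ to
  $\prod_{k\in\Phi}\PP(M_k)$. The dimension of the source exceeds that of the target
  by $m-s$.

  A fibre of $\psi$ is the preimage in $O$ of the subvariety of $\check D$ defined by
  $E_k\supset L_k$ $(k\in\Phi)$, which has codimension $s$. If the fibre had
  dimension greater than $m-s$ at some point, then $m-s$ general hyperplane sections
  through the image of that point would give a contradiction to Lemma \ref{X0}.
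  Hence all nonempty fibres have dimension $m-s$, and $\psi$ is open.

  Since $M\otimes\R\cong\bigoplus_{k\in\Phi}M_k$, the $K$-lines of $M$ are dense in
  the target. We obtain $x\in O$ and a $K$-line $U\subset M$ with
  $U_k\subset E_{x,k}$ for all $k\in\Phi$. Thus $U$ is a substructure at $x$.
  A multiple of the projector onto $U$ is a complex point of the endomorphism scheme
  of our abelian scheme. This scheme is locally of finite type over $\Qb$, so its
  algebraic points are dense in the classical topology. We may therefore take $x$
  to be algebraic.
\end{proof}

\section{Heights and quotients of the Hodge bundle}
\label{sec-height}
Let $(B,\la)$ be a polarized abelian variety over $\Qb$, and let $Q$ be a quotient
of $E(B):=H^0(B,\Omega^1)$. Take a number field $L$ over which these data are
defined and $B$ is semistable. The N\'eron model gives a lattice in $E(B)$.
At each archimedean place, the dual of the Riemann form of $\la$ is a Hermitian
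metric on $E(B)$, the Hodge metric. We give $Q$ the image lattice and the quotient
metrics, and we denote its Arakelov degree divided by $[L:\Q]$ by $\adeg Q$.
The stable Faltings height $h_F(B)$ is bounded below in terms of $\dim B$.
If $\la$ is principal, it equals $\adeg E(B)$ up to a constant depending on $\dim B$.

Next, let $E$ be the Hodge bundle of a polarized abelian scheme over a smooth base.
For a quotient bundle $Q$ of $E$, we denote by $\widetilde Q\subset E$ the orthogonal
complement of the kernel.

\begin{Lem}
  \label{curvature}
  The curvature form of $\det Q$ is semipositive. It vanishes on a holomorphic curve
  if and only if $\widetilde Q$ is flat along that curve for the Gauss--Manin connection.
\end{Lem}
\begin{proof}
  On $E$, the Gauss--Manin connection is the sum of the Chern connection and the
  Kodaira--Spencer map $\theta$. Let $\sigma$ be the second fundamental form of
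  $\ker(E\to Q)$ in $E$. By Griffiths' formulas for the curvature of $E$ and of a
  quotient bundle, the curvature of $\det Q$ in a direction $v$ is a positive
  multiple of $\|\theta_v|_{\widetilde Q}\|^2+\|\sigma_v\|^2$.
  The second term vanishes along a curve exactly when $\widetilde Q$ is parallel for
  the Chern connection. The claim follows.
\end{proof}

\begin{Lem}
  \label{height}
  Let $P$ be a smooth quasi-projective variety over $\Qb$, and let $h\geq0$ be the
  Weil height of a projective embedding. Let $Q_1,\ldots,Q_r$ be quotient bundles of
  the Hodge bundle of a polarized abelian scheme over $P$. For $n_j\in\Z$, put
  $$
  H:=\bigotimes_j(\det Q_j)^{\otimes n_j},\qquad h_H(z):=\sum_jn_j\adeg Q_{j,z}.
  $$
  Suppose that the curvature form $\Theta$ of $H$ is semipositive and vanishes
  identically on no nonconstant germ of a holomorphic curve. Then there are
  $C_1,C_2>0$ such that $h_H\geq C_1h-C_2$ on $P(\Qb)$.
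\end{Lem}
\begin{proof}
  By Noetherian induction, it suffices to prove the inequality on a dense open subset
  of each irreducible subvariety $Z\subset P$ of dimension $n\geq1$.

  We first choose a model. By Gabber's lemma \cite{De}, an abelian scheme on a dense
  open subset of a Noetherian scheme extends to a semi-abelian scheme after a proper
  surjective base change. Combining this with Chow's lemma and resolution of
  singularities, we obtain a projective flat scheme $\mathcal Z$ over the integers of
  a number field with the following properties. Its generic fibre $Z'$ is smooth,
  and maps generically finitely onto the projective closure of $Z$. The complement
  $Z^\circ\subset Z'$ of a normal crossing divisor is \'etale over $Z$.
  The abelian scheme on $Z^\circ$ extends to a semi-abelian scheme on $\mathcal Z$.
  After taking the closure of $Z^\circ$ in a product of Grassmann bundles and resolving
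  again, we may assume that each $Q_j$ extends to a locally free quotient of the Hodge
  bundle on $\mathcal Z$. Thus $H$ extends to a line bundle $H'$ on $Z'$.

  A point of $Z^\circ(L)$ extends to an integral point of $\mathcal Z$. The
  semi-abelian scheme pulls back to the identity component of the N\'eron model, so
  the lattices defining $h_H$ are those given by $\mathcal Z$.
  Let $f$ be a local equation of $Z'-Z^\circ$ with $|f|<1/3$. At each archimedean
  place, the Hodge metric agrees with a smooth metric on the extended bundle up to a
  factor $C\,\bigl|\log|f|\bigr|^{C}$; see \cite{Mu}, \cite{FC}.
  This estimate passes to quotients and determinants.
  Let $h'\geq0$ be an ample height on $Z'$. The mean of $\bigl|\log|f|\bigr|$ over
  the conjugates of a point is $O(h'+1)$, and the logarithm is concave. Hence
  \begin{align}
    \label{weil}
    h_H=h_{H'}+O(\log(h'+2))\quad\text{on }Z^\circ(\Qb),
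  \end{align}
  where $h_{H'}$ is a Weil height for $H'$.

  We claim that $H'$ is big. A local weight $\phi$ of the metric on $H'$ is
  plurisubharmonic on $Z^\circ$ and is $O\bigl(\log\bigl|\log|f|\bigr|\bigr)$.
  For $\vep>0$, the function $\phi+\vep\log|f|$ therefore extends
  plurisubharmonically. By the maximum principle on a coordinate polydisc, it is
  bounded above independently of $\vep$. Thus $\phi$ is bounded above, and it also
  extends plurisubharmonically. Consequently, $c_1(H')$ contains a closed positive
  current that equals $\Theta$ on $Z^\circ$. By \cite[Theorem 1.2]{Bou},
  $$
  {\rm vol}(H')\geq\int_{Z^\circ}\Theta^n .
  $$
  Suppose that the integral is zero. Then $\Theta$ is everywhere degenerate. On an
  open set where its rank is constant, its kernel is a complex distribution, which is
  integrable because $d\Theta=0$. A holomorphic curve in a leaf contradicts our
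  hypothesis. This proves the claim.

  A multiple of $H'$ is thus the sum of an ample and an effective divisor. Hence
  $h_{H'}\geq C_1'h'-C_2'$ on a dense open subset, with $C_1'>0$.
  Together with (\ref{weil}) and $h=O(h'+1)$, this gives the inequality.
\end{proof}

The same lemma also yields an upper bound for eigenspaces of pure Hodge type.
If $\Z[\zeta]$ acts on $B$, we regard the $\zeta^k$-eigenspace $E(B)_k$ as a quotient
of $E(B)$. The condition $H^1(B,\Q)_k\subset H^{1,0}$ is equivalent to $E(B)_{-k}=0$.

\begin{Lem}
  \label{pure}
  For every $g\geq1$ and $\vep>0$, there is $C>0$ with the following property.
  Let $(B,\la)$ be a polarized abelian variety over $\Qb$ of dimension at most $g$,
  with an action of $\Z[\zeta]$ such that $\zeta$ preserves $\la$.
  If $E(B)_{-k}=0$, then
  $$
  \adeg E(B)_k\leq\vep\,h_F(B)+C\log(2\deg\la).
  $$
\end{Lem}
\begin{proof}
  Suppose first that $\la$ is principal. With a level $3$ structure, such objects
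  are parametrized by finitely many smooth quasi-projective varieties $P$, each
  immersed in a Siegel modular variety. On $P$, the curvature of $\det E$ is positive.
  The bundle $E_k$ is a whole eigenspace of the local system, so $\det E_k$ has zero
  curvature by Lemma \ref{curvature}. Hence Lemma \ref{height} applies to
  $\det E\otimes(\det E_k)^{\otimes(-n)}$ for every $n\geq 1$. It gives
  $n\adeg E(B)_k\leq h_F(B)+C_n$. Since $h_F$ is bounded below, the choice
  $n\geq1/\vep$ proves the claim.

  In general, we use Zarhin's trick \cite{Za}. Put $d:=\deg\la$, and choose
  $\mu\in M_4(\Z)$ with ${}^t\mu\mu\equiv-1\pmod d$. The subgroup
  $\{(z,\mu z)\mid z\in(\ker\la)^4\}$ of $B^8$ is stable under $\zeta$, and it is
  maximal isotropic for the product polarization. This polarization therefore descends
  to a $\zeta$-invariant principal polarization on the quotient $B'$.
  The isogeny $B^8\to B'$ has degree $d^4$, and it induces an isometry
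  $E(B')\to E(B^8)$. By the N\'eron mapping property, the first lattice maps into the
  second, with cokernel killed by $d^4$. Hence
  $$
  \adeg E(B')_k=8\adeg E(B)_k+O(\log d),\qquad h_F(B')=8h_F(B)+O(\log d),
  $$
  and the claim follows from the principal case.
\end{proof}

\section{Proof of Proposition \ref{key}}
\label{sec-proof}
We use two more known results.

\begin{Fact}[\cite{MW}]
  \label{MW}
  Let $B$ be a polarized abelian variety over a number field of degree $n$.
  The discriminant of $\End(B_{\Qb})$ for the Rosati form is at most
  $C(n\max(1,h_F(B)))^C$, where $C$ depends only on $\dim B$ and the degree of the
  polarization.
\end{Fact}

\begin{Fact}[{\cite[Corollary 7.2]{HP}}]
  \label{counting}
  Let $\mathcal D\subset\R^{n_1}\times\R^{n_2}$ be definable in $\R_{\rm an,exp}$, and
  let $\vep>0$. There is $C>0$ with the following property. Let $T\geq1$, and suppose
  that the points $(y,z)\in\mathcal D$ with $y\in\Q^{n_1}$ of multiplicative height at
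  most $T$ have more than $CT^{\vep}$ distinct coordinates $z$. Then $\mathcal D$
  contains a continuous path $(y(\tau),z(\tau))$ such that $y(\tau)$ is semialgebraic
  and $z(\tau)$ is nonconstant.
\end{Fact}

Increasing the $d_k$ preserves the hypothesis of the proposition. If the set in
question is nonempty, then $p_k\geq d_k$ for $k\in\Psi$, so that $s\geq1$.
It therefore suffices to show that
$$
\Sigma:=\{x\in(X-X_0)(\Qb)\mid\dim_KU(x,k)=d_k\text{ for all }k\in\Psi\}
$$
is finite, where $X_0$ is given by Lemma \ref{X0}.

For $x\in\Sigma$ and $k\in\Psi$, let $e_k(x)\in\End(A_x)\otimes\Q$ be the orthogonal
projector onto $U(x,k)$, and let $B_k\subset A_x$ be its image.
The substructure $U(x,k)$ is a sum of isotypic components, so $e_k(x)$ is central
in the algebra $\End_K(A_x)\otimes\Q$ of elements commuting with $\zeta$.
Moreover, $B_k$ is the largest $\zeta$-stable abelian subvariety with
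$E(B_k)_{-k}=0$. This description shows that $\Sigma$ is stable under
${\rm Gal}(\Qb/K)$.

Let $h(x)$ be the logarithmic Weil height, and put $n(x):=[K(x):K]$ and $g:=\dim A_x$.
Let $\De(x)$ be the least positive integer such that $\De(x)e_k(x)\in\End(A_x)$ for
all $k\in\Psi$. All constants below are independent of $x\in\Sigma$.
Recall that $h_F(A_x)=O(h(x)+1)$; see \cite[Chapter V]{FC}.

\begin{Lem}
  \label{small-height}
  We have $h(x)=O(\log2\De(x))$.
\end{Lem}
\begin{proof}
  Let $P$ be the fibre product over $X-X_0$, for $k\in\Psi$, of the Grassmann bundles
  of $d_k$-dimensional quotients $Q_k$ of $E_k$. Put $H:=\bigotimes_k\det Q_k$.
  By Lemma \ref{curvature}, its curvature is semipositive. Suppose that it vanishes
  on a nonconstant germ of a curve in $P$. Then all $\widetilde Q_k$ are constant
  subspaces of $V_k$ along the germ, so the projection of the germ to $X-X_0$ is
  nonconstant. The period map sends this projection into the subvariety of $\check D$
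  defined by $E_k\supset\widetilde Q_k$ $(k\in\Psi)$. Its codimension is
  $\sum_kd_kq_k>m$, which contradicts Lemma \ref{X0}. Thus Lemma \ref{height}
  applies to $H$.

  The restriction maps $E_{x,k}\to E(B_k)_k$ define a point $z\in P(\Qb)$ above $x$.
  We give $B_k$ the induced polarization $\la_k$. Then $Q_{k,z}$ and $E(B_k)_k$ have
  the same metrics. By the N\'eron mapping property, the lattice of the former is
  contained in that of the latter. Since $h(x)=O(h(z)+1)$, we obtain
  \begin{align}
    \label{lower}
    C_1h(x)-C_2\leq\sum_{k\in\Psi}\adeg Q_{k,z}\leq\sum_{k\in\Psi}\adeg E(B_k)_k,
    \qquad C_1>0 .
  \end{align}

  Write $\De=\De(x)$. The dual lattice of $H_1(B_k,\Z)$ for the Riemann form is the
  image under $e_k(x)$ of the dual lattice of $H_1(A_x,\Z)$. Hence
  $\deg\la_k=O(\De^{2g})$. The intersection of $B_k$ with the image $B_k'$ of
  $1-e_k(x)$ is killed by $\De$, so the isogeny $B_k\times B_k'\to A_x$ has degree at
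  most $\De^{2g}$. As $h_F(B'_k)$ is bounded below, we get
  $h_F(B_k)\leq C_3(h(x)+\log2\De)$.
  By Lemma \ref{pure}, the right-hand side of (\ref{lower}) is at most
  $$
  \vep\,\#\Psi\,C_3h(x)+C_{\vep}\log2\De .
  $$
  The constants $C_1$ and $C_3$ do not depend on $\vep$, and we choose
  $\vep=C_1/(2\#\Psi\,C_3)$.
\end{proof}

\begin{Lem}
  \label{orbit}
  We have $\De(x)\leq Cn(x)^C$ for a constant $C$, and $h(x)=O(\log2n(x))$.
\end{Lem}
\begin{proof}
  Nonzero endomorphisms have Rosati norm bounded below. By Fact \ref{MW} and
  Minkowski's second theorem, $\End(A_x)\otimes\Q$ is spanned by endomorphisms whose
  norms are bounded by a polynomial in $n(x)(h(x)+1)$. We apply
  $r\mapsto\sum_{j=1}^{N}\zeta^jr\zeta^{-j}$ to them. This gives a basis
  $r_1,\ldots,r_\nu\in\End_K(A_x)$ of $\End_K(A_x)\otimes\Q$ with a bound of the same kind.

  Let $\Tr$ be the trace on $V_x$. Since $e_k(x)$ is a central idempotent,
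  the rational number $\Tr(e_k(x)r_i)$ is a sum of eigenvalues of $r_i$, and hence an
  integer. The trace form of the semisimple algebra $\End_K(A_x)\otimes\Q$ is
  nondegenerate. By Cramer's rule, $\De(x)$ divides $\det(\Tr(r_ir_j))\neq0$.
  Together with Lemma \ref{small-height}, this gives
  $$
  \De(x)\leq C'\bigl(n(x)\log2\De(x)\bigr)^{C'},
  $$
  which implies both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
  Suppose that $\Sigma$ is infinite. By Lemma \ref{orbit} and Northcott's theorem,
  $n(x)$ is unbounded on $\Sigma$.

  Using a normal crossing compactification, we cover $X(\C)$ by finitely many open
  sets $O_j$, each a product of discs and sectors in local coordinates.
  We trivialize $V$ on $O_j$ by a flat integral basis. The period map on $O_j$ is
  definable in $\R_{\rm an,exp}$ \cite{BKT}. The Gram matrix of the basis for the
  Hodge metric, and its inverse, are bounded by a polynomial in $|\log\rho|$, where
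  $\rho$ is the distance to the boundary \cite{CKS}. Consider the definable sets
  \begin{multline*}
    \mathcal D_j:=\bigl\{((y_k)_{k\in\Psi},x)\in\End(V\otimes\R)^{\Psi}\times(O_j-X_0)
    \bigm|\\
    y_k(V_k)\subset E_{x,k},\ \dim y_k(V_k)=d_k\ (k\in\Psi)\bigr\}.
  \end{multline*}

  Let $x\in\Sigma$, and let $x'\in O_j$ be one of its $n(x)$ conjugates over $K$.
  Then $((e_k(x'))_k,x')\in\mathcal D_j$. The matrix $e_k(x')$ is rational, with
  denominator dividing $\De(x')$, and it has norm $1$ for the Hodge metric.
  Liouville's inequality gives $|\log\rho(x')|=O(n(x)(h(x)+1))$.
  By Lemma \ref{orbit}, the height of $(e_k(x'))_k$ is therefore bounded by a
  polynomial in $n(x)$. Some $O_j$ contains a fixed positive proportion of the
  conjugates. Taking $\vep$ small and $n(x)$ large in Fact \ref{counting},
  we obtain a path $((y_k(\tau))_k,x(\tau))$ in $\mathcal D_j$, with $y_k(\tau)$
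  semialgebraic and $x(\tau)$ nonconstant.

  The semialgebraic path $(y_k(\tau)(V_k))_k$ lies in a closed complex algebraic subset
  $\Lambda\subset\prod_{k\in\Psi}\Gr(d_k,V_k)$ of dimension at most $1$. Put
  $$
  W:=\{(E_k)\in\check D\mid\text{there is }(L_k)\in\Lambda\text{ with }
  L_k\subset E_k\text{ for all }k\in\Psi\}.
  $$
  This is an algebraic subset of codimension at least $\sum_kd_kq_k-1\geq m$.
  Its preimage in $O_j-X_0$ is a complex analytic set that contains the nonconstant
  path $x(\tau)$. It thus contains a germ of a holomorphic curve, which contradicts
  Lemma \ref{X0}.
\end{proof}

\section{Application---The exceptional set for parameters of ball type}
\label{sec-application}
Rational parameters are \emph{of ball type} if the $m+3$ numbers
$$
c-\sum_{i=1}^mb_i,\quad b_1,\ \ldots,\ b_m,\quad 1+a-c,\quad 1-a,
$$
whose sum is $2$, all lie in the interval $(0,1)$.
For $m\geq2$, this implies (\ref{generic}). We then have $(p_1,q_1)=(1,m)$, and
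$u\vph_0$ spans $E_{x,1}$. The Schwarz map $x\mapsto E_{x,1}$ takes values in the
complex $m$-ball. We call the monodromy group \emph{arithmetic} if
\begin{align}
  \label{arithmetic}
  p_kq_k=0\quad\text{for all }k\in I-\{\pm1\}.
\end{align}
For lattices, this is the arithmeticity criterion of \cite[\S12]{DM}.
We do not assume that the monodromy group is discrete. The exceptional set is
$$
\mathcal E:=\{x\in X(\Qb)\mid F_D(a,b,c;x)\in\Qb^{\times}\text{ for some branch}\}.
$$

\begin{Th}
  \label{exceptional}
  Let $m\geq2$, and let $(a,b,c)$ be of ball type. Then $\mathcal E$ is Zariski dense
  in $X$ if and only if $c<1$ and the monodromy group is arithmetic.
\end{Th}
\begin{proof}
  Suppose that $\mathcal E\neq\emptyset$. By Lemma \ref{relation} (2), we have
  $c\notin\Z$ and $p_1^*=1$. Since $p_1^*=1+\{c\}-c$ by (\ref{type}), this means $c<1$.
  Let $\Phi\ni1$ be the type of $H^1(A_*,\Q)$. By the same lemma, $U(x,k)\neq0$ for all
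  $x\in\mathcal E$ and $k\in\Phi$. If (\ref{arithmetic}) fails, then $q_k\geq1$ for some
  $k\in\Phi-\{1\}$, so that
  $$
  \sum_{k\in\Phi}q_k\geq q_1+1>m .
  $$
  By Proposition \ref{key}, $\mathcal E$ is not Zariski dense.

  The converse is known (cf.\ \cite{DTT}), and we recall the argument.
  Assume $c<1$ and (\ref{arithmetic}). Since $p_k^*\leq p_k$, the type of
  $H^1(A_*,\Q)$ is $\{1\}\cup\{k\mid q_k=0\}$. By Lemma \ref{monodromy}, the Schwarz
  map is locally biholomorphic. Hence the points $x$ such that $E_{x,1}=U_1$ for a
  $K$-line $U\subset V_x$ are dense in $X(\C)$.
  At such a point, $U$ is a substructure isomorphic to $H^1(A_*,\Q)$, and every
  eigenspace of its complement has pure Hodge type. Thus $A_x$ has complex
  multiplication. As the period map is quasi-finite and defined over $\Qb$, the point
  $x$ is algebraic. The form $u\vph_0$ is an algebraic multiple of the pull-back of
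  $\eta_*$ under a homomorphism $A_x\to A_*$, and the periods of $\eta_*$ lie in $K\be$.
  Therefore $F_D(a,b,c;x)\in\Qb$. The zeros of a branch are nowhere dense, so
  $\mathcal E$ is dense.
\end{proof}

Parameters of ball type have $\ell\geq1$, and they are determined by their exponents
modulo $\Z$. Theorem \ref{main} (2) and Proposition \ref{most} thus give a statement
that also covers the zeros.

\begin{Cor}
  Fix $m\geq2$. For all but finitely many $(a,b,c)$ of ball type, there is a
  hypersurface outside of which $1$, $F_D$ and the $m$ first partial derivatives of
  $F_D$ take $\Qb$-linearly independent values at every algebraic point, on every branch.
\end{Cor}

\end{document}
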